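\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\mod}{\operatorname{mod}}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\cosg}{cosg}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
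\newcommand{\SL}{\mathrm{SL}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ten}{\otimes}
\newcommand{\id}{\mathbf{1}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\eps}{\varepsilon}
\newcommand{\Si}{\Sigma}

\begin{document}

\title[Singularity categories of linearly reductive quotients]{Singularity categories of linearly reductive quotients\\ as small cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
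Kalck--Yang and Liu described the singularity categories of tame quotient singularities in terms of McKay quivers. Unless the singularities are isolated, their descriptions hold only up to direct summands. We obtain genuine triangle equivalences for all finite linearly reductive group schemes and, in positive characteristic, for all linearly reductive group schemes. We also realize the Cohen--Macaulay modules over an arbitrary finite linearly reductive quotient as a small Higgs category. The main ingredient is a descent theorem for the non-positive $K$-groups of tame invariant rings, valid in every characteristic. For each prime $p$, we give a $p$-subgroup of $\SL_4$ for which the equivalence fails in characteristic $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singularity category of Buchweitz \cite{Buchweitz21} and Orlov \cite{Orlov04} records the failure of finitely generated modules to have finite projective dimension. For quotient singularities, it is closely related to cluster theory. Amiot--Iyama--Reiten \cite{AIR15} identified it with a cluster category for certain isolated cyclic quotients, and Thanhoffer de V\"olcsey--Van den Bergh \cite{TV16} gave explicit models using quivers with potential. Kalck--Yang \cite{KY18} introduced small cluster categories in order to treat all finite subgroups of $\SL_3(\mathbb{C})$. Liu \cite{Liu24} then constructed higher McKay quivers with potential and extended their theorem to all finite subgroups of $\SL_n$, and in a suitable form of $\GL_n$. He works over an algebraically closed field in which the order of the group is invertible.

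The functors in \cite{KY18, Liu24} are equivalences up to direct summands. Liu proves that they are equivalences when the singularities are isolated. The same hypothesis is needed for his description of the Cohen--Macaulay modules as a Higgs category in the sense of Wu \cite{Wu23}, and for the graded version due to Fan--Wu \cite{FW26}. The obstruction to removing the direct summands is the group $K_{-1}$ of the invariant ring. Pavic--Shinder \cite{PS21} proved that it vanishes for isolated quotient singularities in characteristic $0$. For arbitrary finite groups in characteristic $0$, the vanishing follows from the description of $NK$-groups by Corti\~nas--Haesemeyer--Walker--Weibel \cite{CHWW10} and the known Du Bois complexes of quotient singularities, cf.\ Section~2 of \cite{SS26} and also \cite{BPS26}. That argument relies on resolution of singularities and Hodge theory. To our knowledge, the case of non-isolated singularities in positive characteristic was open, except for toric singularities \cite{Gubeladze88}.

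We settle this case and remove the hypothesis of isolated singularities from both of Liu's equivalences. We also allow the group to be non-reduced or infinite and, in the $\GL_n$ case, the field to be arbitrary. Finally, we show that linear reductivity cannot be dropped.

Let us describe the contents of the article. Section~\ref{s:preliminaries} collects the categories and the facts from $K$-theory that we need. Put $R=k[x_1,\ldots,x_n]$. In Section~\ref{ss:model}, we attach to a linearly reductive subgroup scheme $G\subseteq\GL_n$ a dg tensor algebra $A$ whose vertices are the irreducible representations of $G$, following \cite{Ginzburg06, Liu24}. Deleting the trivial representation gives a dg algebra $A'$.

\begin{thmx}[see Theorem~\ref{thm:GLn} for details]\label{thm:A}
Let $k$ be any field and $G\subseteq\GL_n$ a linearly reductive subgroup scheme. Suppose that $G$ is finite or that $k$ has positive characteristic. Then the singularity category of $R^G$ is idempotent complete and triangle equivalent to the small cosingularity category of $A'$. If $G$ is finite, then the category of Cohen--Macaulay $R^G$-modules is equivalent to a small Higgs category of $A$.
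\end{thmx}

In Proposition~\ref{prop:Ginzburg}, we show that for subgroups of $\SL_n$ both $A$ and $A'$ are Ginzburg dg algebras. This leads to the following statement.

\begin{thmx}[see Theorem~\ref{thm:SLn} for details]\label{thm:B}
In the situation of Theorem~\ref{thm:A}, let $k$ be algebraically closed and $G\subseteq\SL_n$. Then the singularity category of $R^G$ is triangle equivalent to the small cluster category of the $n$-dimensional Ginzburg dg algebra $\Pi_n(\tilde Q',\eta',W')$. If $G$ is finite, then the category of Cohen--Macaulay $R^G$-modules is equivalent to the small Higgs category of $\Pi_n(\tilde Q,\eta,W)$ and $e_0$.
\end{thmx}

Both theorems also hold in characteristic $0$ when the identity component of $G$ is a torus. For the remaining reductive groups in characteristic $0$, we only obtain equivalences up to direct summands. The categorical part of the proofs adapts \cite{KY18, Liu24}. The main new input is the following result from Section~\ref{s:K}, where the algebra $B$ may have arbitrary singularities.

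\begin{thmx}[see Theorems~\ref{thm:descent} and \ref{thm:vanishing} for details]\label{thm:C}
Let a finite group $\Gamma$, whose order $m$ is invertible in $k$, act on a finitely generated commutative $k$-algebra $B$. Then we have $K_i(B^\Gamma)[1/m]\cong K_i(B)[1/m]^\Gamma$ for all $i\leq0$. For $G$ as in Theorem~\ref{thm:A}, we have $K_0(R^G)=\Z$ and $K_i(R^G)=0$ for all $i<0$.
\end{thmx}

We prove it by comparing $K$-theory with topological cyclic homology. The fiber of the comparison satisfies descent along tame covers, even ramified ones (Proposition~\ref{prop:truncating}). In low degrees, topological cyclic homology is controlled by units and differential forms (Proposition~\ref{prop:TC}). No resolution of singularities is involved. In Section~\ref{ss:modular}, we turn to the modular case.

\begin{thmx}[see Theorem~\ref{thm:modular} for details]\label{thm:D}
Over every algebraically closed field of characteristic $p>0$, there is a finite $p$-group $G\subset\SL_4$ such that $R^G$ is a hypersurface whose singularity category is not idempotent complete. In particular, this category is not equivalent to any small cluster category.
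\end{thmx}

\section{Notation}

We fix a field $k$ and a positive integer $n$, and put $V=k^n$ and $R=\Sym V^*=k[x_1,\ldots,x_n]$. Subgroup schemes are closed. Modules are right modules, differentials have degree $1$, the degree of $a$ is $|a|$, and $\Si$ is the shift. Instead of a unit, a dg algebra $A$ may have a family $(e_i)_{i\in I}$ of orthogonal closed idempotents with $A=\bigoplus e_jAe_i$. It is then a dg category with set of objects $I$. Its modules satisfy $X=\bigoplus Xe_i$, and the finitely generated ones are the quotients of finite sums of modules $e_iA$. A functor is an \emph{equivalence up to direct summands} if it is fully faithful and every object of the target is a direct summand of an object in the image. We write $K$ for non-connective $K$-theory. A spectrum is \emph{$r$-connective} if its homotopy groups vanish in degrees less than $r$.

\section{Preliminaries}\label{s:preliminaries}

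\subsection{Quivers with potential}\label{ss:QP}

We use Ginzburg dg algebras \cite{Ginzburg06} in the form given by Van den Bergh \cite{VdB15}. Let $\tilde Q$ be a graded quiver with arrows in degrees $[2-n,0]$ and finitely many arrows at each vertex. We allow infinite linear combinations of cycles of a fixed length. The rotation of cycles, and likewise of tensors, is
\[
\rho(a_1\cdots a_r)=(-1)^{|a_1|(|a_2|+\cdots+|a_r|)}a_2\cdots a_ra_1 .
\]
Let $\eta$ be a combination of $2$-cycles of degree $2-n$ which lies in the image of $1-\rho$. Write $\eta=\sum_\beta\beta\beta^\dagger$, where $\beta$ runs through the arrows. We require $\eta$ to be \emph{non-degenerate}: for all $i$ and $j$, the $\beta^\dagger$ with $\beta\colon i\to j$ form a basis of the span of the arrows from $j$ to $i$. Let $W$ be a combination of $3$-cycles of degree $3-n$. Its cyclic derivatives are defined by
\[
\sym(W)=(1+\rho+\rho^2)W=\sum_\beta\beta\,\partial_\beta W .
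\]
Add a loop $t_i$ of degree $1-n$ at each vertex, and define a derivation of the resulting path algebra by
\[
d(t_i)=e_i\eta e_i,\qquad d(\beta^\dagger)=(-1)^{|\beta|}\partial_\beta W .
\]
If $d^2=0$, we call $(\tilde Q,\eta,W)$ a \emph{quiver with potential} and denote this dg algebra by $\Pi_n(\tilde Q,\eta,W)$. It is the \emph{$n$-dimensional Ginzburg dg algebra}.

If $\tilde Q$ is the double of a finite quiver $Q$ and $\eta=\sum_{\alpha\in Q_1}[\alpha,\alpha^*]$, we recover $\Pi_n(Q,W)$ from Section~3.1 of \cite{Liu24}. Over an algebraically closed field, a linear change of arrows brings $\eta$ into this form, up to at most one extra term $\lambda^2$ at each vertex, where $\lambda$ is a loop of degree $1-n/2$. Indeed, on the loops of this degree, $\eta$ is an alternating form unless $4$ divides $n$ and the characteristic is not $2$, in which case it is symmetric. The extra terms do occur, see Example~\ref{ex:quaternion}.

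\subsection{Singularity categories and cluster categories}\label{ss:categories}

Let $S$ be a finitely generated commutative $k$-algebra. Its \emph{singularity category} is $\sg S=\cd^b(\mod S)/\per S$. We write $\CM S$ for the category of maximal Cohen--Macaulay $S$-modules. The following criterion is Lemma~1.11 of \cite{PS21}, which holds over any field.

\begin{lemma}\label{lem:criterion}
The category $\sg S$ is idempotent complete if and only if $K_{-1}(S)=0$.
\end{lemma}

Let $A$ be a dg algebra in non-positive degrees such that the $H^0(A)$-modules $e_iH^0(A)$ are noetherian. The category $\per A$ is the thick subcategory of $\cd(A)$ generated by the $e_iA$. Let $\cd_{fg}(A)$ consist of the dg modules whose total homology is finitely generated over $H^0(A)$, and suppose that it is contained in $\per A$. As in \cite{KY18, Liu24}, the \emph{small cosingularity category} is
\[
\cosg^sA=\per A/\cd_{fg}(A).
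\]
For a Ginzburg dg algebra $\Pi$, the \emph{small cluster category} $\cc^s_\Pi$ is the idempotent completion of $\cosg^s\Pi$.

Let $e$ and $f$ be two of the idempotents $e_i$. Let $\cd_{fg,e}(A)\subseteq\cd_{fg}(A)$ consist of the $X$ with $H^*(X)e=0$, and let $\cc^s_{A,e}$ be the idempotent completion of $\per A/\cd_{fg,e}(A)$. We define the \emph{small Higgs category} $\ch^s_{A,e,f}$ as the full subcategory of the objects $X$ of $\cc^s_{A,e}$ such that
\[
\Hom(eA,\Si^iX)=0=\Hom(X,\Si^ifA)\quad\text{for all }i>0 .
\]
Its conflations are the triangles with all three terms in it. We put $\ch^s_{A,e}=\ch^s_{A,e,e}$. This is the analog of Wu's Higgs category \cite{Wu23} with finitely generated homology in place of finite-dimensional homology.

\subsection{Linearly reductive groups}\label{ss:groups}

An affine group scheme $G$ of finite type over $k$ is \emph{linearly reductive} if all its representations are semisimple. Suppose that this holds and that $G\subseteq\GL_n$. By Hilbert's theorem, the algebra $R^G$ is finitely generated, and $N^G$ is a finitely generated $R^G$-module for every finitely generated $G$-equivariant $R$-module $N$. The order of the finite \'etale group $G/G^0$ is invertible in $k$. In positive characteristic, the identity component $G^0$ is of multiplicative type by Nagata's theorem, see Theorem~1.2 of \cite{HR15}. For finite $G$ in characteristic $0$, it is trivial. So $G^0$ is of multiplicative type in all the cases of Theorem~\ref{thm:A}.

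\subsection{Trace methods}\label{ss:trace}

We use the following three facts.

(T1) A localizing invariant $E$ with values in spectra is \emph{truncating} if $E(C)\to E(\pi_0C)$ is an equivalence for each connective ring spectrum $C$. Put $E(X)=E(\per X)$ for a noetherian scheme $X$. Let $X'\to X$ be a proper morphism which is invertible outside a closed subscheme $Z$, and let $Z'$ be the preimage of $Z$. By Theorem~A.2 of \cite{LT19}, a truncating invariant has natural long exact sequences
\begin{equation}\label{eq:MV}
\cdots\to E_{i+1}(Z')\to E_i(X)\to E_i(X')\oplus E_i(Z)\to E_i(Z')\to\cdots .
\end{equation}
In particular, we have $E(X)\simeq E(X_{\mathrm{red}})$. The fiber $K^{\mathrm{inf}}$ of the cyclotomic trace $K\to\TC$ is truncating by the theorem of Dundas--Goodwillie--McCarthy. Periodic cyclic homology $\HP$ over $\Q$ is truncating by Goodwillie's theorem. See Section~3 of \cite{LT19} for both statements.

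(T2) For a commutative $\Q$-algebra $S$, the spectrum $\TC(S)$ is negative cyclic homology over $\Q$. Hence there is a natural fiber sequence $\Si\HC(S)\to\TC(S)\to\HP(S)$. Here $\HC(S)$ is $0$-connective with $\HC_0(S)=S$.

(T3) Let $S$ be a commutative $\F_p$-algebra. Let $\tilde\nu^j(S)$ be the quotient of the group $\Omega^j_S$ of absolute differential forms by the exact forms and the elements
\begin{equation}\label{eq:Cartier}
(a-a^pb_1^{p-1}\cdots b_j^{p-1})\,db_1\wedge\cdots\wedge db_j,\qquad a,b_1,\ldots,b_j\in S .
\end{equation}
The spectrum $\TC(S)$ is $p$-complete. The spectrum $\TC(S)/p=\Fil^0$ has a natural descending filtration such that $\Fil^j$ is $(j-1)$-connective, and there are natural identifications
\[
\gr^0\simeq R\Gamma_{\et}(S,\Z)/p,\qquad \gr^1\simeq\Si R\Gamma_{\et}(S,\Gm)/p,\qquad \pi_{j-1}\gr^j\cong\tilde\nu^j(S).
\]
This is the filtration of Bhatt--Morrow--Scholze \cite{BMS19}, whose $j$th graded piece is the $2j$-fold shift of syntomic cohomology of weight $j$. The connectivity bound, and the extension to all rings by left Kan extension from polynomial algebras, are in Section~5 of \cite{AMMN22}. For the graded pieces, see Section~4 of \cite{EM23} and Theorem~5.2 of \cite{BEM25}.

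\section{The $K$-theory of invariant rings}\label{s:K}

\subsection{The descent theorem}

In this subsection, $\Gamma$ is a finite group whose order $m$ is invertible in $k$. Taking $\Gamma$-invariants is then exact on $\Z[1/m]$-modules.

\begin{theorem}\label{thm:descent}
Let $\Gamma$ act on a finitely generated commutative $k$-algebra $B$. Then the map
\[
K_i(B^\Gamma)[1/m]\longrightarrow K_i(B)[1/m]^\Gamma
\]
is bijective for $i\leq0$ and surjective for $i=1$.
\end{theorem}

A \emph{$\Gamma$-cover} is a finite morphism $f\colon Y\to X$ of quasi-projective $k$-schemes, with an action of $\Gamma$ on $Y$ over $X$, such that the points of each geometric fiber form exactly one orbit and all residue field extensions are separable. Base changes of $\Gamma$-covers are $\Gamma$-covers. The morphism $\Spec B\to\Spec B^\Gamma$ is a $\Gamma$-cover. Indeed, it is finite and its geometric fibers are orbits. If $y$ lies over $x$ and has stabilizer $\Gamma_y$, then the exactness of invariants gives $\kappa(y)^{\Gamma_y}=\kappa(x)$, so that the residue field extension is Galois.

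The next proof combines flattening with transfers, in the spirit of Kelly's work on the $\ell$dh topology \cite{Kelly14}. A related Galois descent argument for truncating invariants, with rational coefficients, appears in \cite{Serre26}.

\begin{proposition}\label{prop:truncating}
Let $E$ be a truncating invariant on which $m$ is invertible. For each $\Gamma$-cover $f\colon Y\to X$, the map $f^*\colon E_*(X)\to E_*(Y)^\Gamma$ is bijective.
\end{proposition}

\begin{proof}
Call $f$ \emph{good} if the conclusion holds. Take $X'$, $Z$, $Z'$ as in (T1), and compare the sequence \eqref{eq:MV} with the invariant part of the corresponding sequence for $Y$. The five lemma gives:
\begin{itemize}
\item[($*$)] if the base changes of $f$ to $X'$, $Z$, and $Z'$ are good, then so is $f$.
\end{itemize}
We use induction on $d=\dim X$, the case of the empty scheme being trivial. By nil-invariance and ($*$), applied to the disjoint union of the irreducible components, we may assume that $X$ is integral and $Y$ is reduced. This reduction preserves the existence of a section.

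Suppose first that $f$ has a section $s$. Let $H$ be the stabilizer of $s$ and put $Y'=\Gamma/H\times X$. The cover $Y'\to X$ is good, since $E_*(Y')$ is the permutation module $\prod_{\Gamma/H}E_*(X)$. The sections $gs$ define an equivariant finite surjection $Y'\to Y$. They are closed immersions, and they are pairwise disjoint outside a proper closed subscheme $Z\subset X$. As $Y$ is reduced, the morphism $Y'\to Y$ is invertible over $X\setminus Z$. So \eqref{eq:MV} yields an exact sequence
\[
\cdots\to E_i(Y)^\Gamma\to E_i(Y')^\Gamma\oplus E_i(Y_Z)^\Gamma\to E_i(Y'_Z)^\Gamma\to\cdots .
\]
The covers $Y_Z\to Z$ and $Y'_Z\to Z$ are good by induction. Comparing with \eqref{eq:MV} for the identity of $X$, we see that $f$ is good. Thus every $\Gamma$-cover with a section over a base of dimension at most $d$ is good.

Now let $f$ be arbitrary. Its generic fiber is reduced with separable residue fields, hence \'etale. Its degree $r$ is the size of an orbit and so divides $m$. By Th\'eor\`eme~5.2.2 of \cite{RG71}, there is a blow-up $X'\to X$ with nowhere dense center such that the strict transform $Y'\subseteq Y\times_XX'$ is flat over $X'$. The closed subscheme $Y'$ is $\Gamma$-stable and surjects onto $X'$. Since the geometric fibers are orbits, it has the same underlying space as $Y\times_XX'$. By ($*$), the induction hypothesis, and nil-invariance, we may therefore assume that $f$ is finite flat of degree $r$.

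Direct image now preserves perfect complexes and induces $f_*\colon E_*(Y)\to E_*(X)$. By additivity, $E_*(X)$ is a module over $K_0(X)[1/m]$. Put $u=[f_*\co_Y]$. The class $u-r$ vanishes on a finite open cover of $X$ and is therefore nilpotent. So $u$ is a unit of $K_0(X)[1/m]$. The projection formula gives $f_*f^*=u$, so that $f^*$ is injective.

Let $y\in E_*(Y)^\Gamma$, and let $p_1,p_2\colon Y\times_XY\to Y$ be the projections. With $\Gamma$ acting on the second factor, $p_1$ is a $\Gamma$-cover with a section, so it is good. Hence we have $p_2^*y=p_1^*z$ for some $z$. Restricting to the diagonal shows that $z=y$. By flat base change and the projection formula, we obtain
\[
f^*f_*y=p_{1*}p_2^*y=p_{1*}p_1^*y=f^*(u)\,y .
\]
Thus $y=f^*(u^{-1}f_*y)$ lies in the image of $f^*$.
\end{proof}

\begin{lemma}\label{lem:forms}
Let $B$ be as in Theorem~\ref{thm:descent}, with $k$ of characteristic $p>0$. Then the map $\tilde\nu^j(B^\Gamma)\to\tilde\nu^j(B)^\Gamma$ is surjective for all $j\geq1$.
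\end{lemma}

\begin{proof}
Let $c(B)$ be the cokernel, and let $\fa\subseteq B$ be a $\Gamma$-stable ideal. The kernel of $\Omega^j_B\to\Omega^j_{B/\fa}$ is $\fa\Omega^j_B+d\fa\wedge\Omega^{j-1}_B$, which is contained in $\fa\Omega^j_B+d\Omega^{j-1}_B$. The relations defining $\tilde\nu^j(B/\fa)$ lift to $B$. So the sequence $\fa\Omega^j_B\to\tilde\nu^j(B)\to\tilde\nu^j(B/\fa)\to0$ is exact. Since $B^\Gamma\to(B/\fa)^\Gamma$ is surjective, we deduce an exact sequence
\begin{equation}\label{eq:c}
(\fa\Omega^j_B)^\Gamma\longrightarrow c(B)\longrightarrow c(B/\fa)\longrightarrow0 .
\end{equation}
If $\fa$ is nilpotent, iterating the relation \eqref{eq:Cartier} shows that $\fa\Omega^j_B$ maps to zero in $\tilde\nu^j(B)$. So we have $c(B)\cong c(B_{\mathrm{red}})$.

We use induction on $\dim B$, starting from the zero ring, and we may assume that $B$ is reduced. Then $B$ is \'etale over the generic points of the reduced ring $B^\Gamma$. So some non-zero-divisor $s\in B^\Gamma$ annihilates the finitely generated module $\Omega^1_{B/B^\Gamma}$. Let $N$ be the image of $\Omega^j_{B^\Gamma}$ in $\Omega^j_B$. We have $s^j\Omega^j_B\subseteq BN$, and averaging over $\Gamma$ gives $(s^j\Omega^j_B)^\Gamma\subseteq N$. Thus the first map in \eqref{eq:c} vanishes for $\fa=s^jB$, and we get $c(B)\cong c(B/s^jB)$. This group is zero because $B/s^jB$ has smaller dimension than $B$.
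\end{proof}

For a functor $E$ from commutative $k$-algebras to spectra, let $\delta E$ be the cofiber of
\[
E(B^\Gamma)[1/m]\longrightarrow\big(E(B)[1/m]\big)^{h\Gamma}.
\]
The homotopy groups of the target are the $E_i(B)[1/m]^\Gamma$. The operation $\delta$ preserves fiber sequences. If $E$ has $r$-connective values, then $\delta E$ is $r$-connective. By Proposition~\ref{prop:truncating}, we have $\delta E=0$ whenever $E$ is truncating.

\begin{proposition}\label{prop:TC}
The spectrum $\delta\TC$ is $2$-connective.
\end{proposition}

\begin{proof}
In characteristic $0$, we have $\delta\HP=0$ and hence $\delta\TC\simeq\Si\,\delta\HC$ by (T2). The spectrum $\delta\HC$ is $1$-connective because $\HC_0(B^\Gamma)=B^\Gamma=\HC_0(B)^\Gamma$.

Let $k$ be of characteristic $p$. Then $m$ is already invertible on $\TC$, and $\delta\TC$ is $p$-complete. So it suffices to show that $\delta(\TC/p)$ is $2$-connective, and we use the filtration of (T3). Let $f\colon\Spec B\to\Spec B^\Gamma$ be the quotient map. As $f$ is finite, the functor $f_*$ is exact on \'etale sheaves. We have $(f_*\Z)^\Gamma=\Z$ since the geometric fibers are orbits. We have $(f_*\Gm)^\Gamma=\Gm$ since invariants commute with \'etale base change. After inverting $m$, these invariant subsheaves are the direct summands cut out by averaging. Therefore $\delta\gr^0$ and $\delta\gr^1$ vanish. The spectrum $\delta\Fil^3$ is $2$-connective. Finally, $\delta\gr^2$ is $1$-connective, and its first homotopy group is the cokernel of $\tilde\nu^2(B^\Gamma)\to\tilde\nu^2(B)^\Gamma$. This cokernel is zero by Lemma~\ref{lem:forms}.
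\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
We have $\delta K^{\mathrm{inf}}=0$ by (T1) and Proposition~\ref{prop:truncating}. Hence $\delta K\simeq\delta\TC$ is $2$-connective by Proposition~\ref{prop:TC}, which is the assertion.
\end{proof}

\subsection{The vanishing theorem}

\begin{theorem}\label{thm:vanishing}
Let $G\subseteq\GL_n$ be a linearly reductive subgroup scheme such that $G^0$ is of multiplicative type. Then we have $K_0(R^G)=\Z$ and $K_i(R^G)=0$ for all $i<0$.
\end{theorem}

\begin{proof}
For a commutative ring $S$, let $NK_i(S)$ be the kernel of the map $K_i(S[t])\to K_i(S)$ given by $t\mapsto0$. We use three classical results.
\begin{itemize}
\item[i)] An integer which is invertible in $S$ acts invertibly on $NK_0(S)$ (Weibel \cite{Weibel81}).
\item[ii)] If $S$ is a domain and $S\to S'$ is \'etale and faithfully flat, then $NK_0(S)\to NK_0(S')$ is injective (van der Kallen \cite{vdK86}).
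\item[iii)] Finitely generated projective modules over the algebra of a normal affine monoid, with coefficients in a field, are free (Gubeladze \cite{Gubeladze88}).
\end{itemize}
Fix $r\geq0$ and put $S=R^G[z_1^{\pm1},\ldots,z_r^{\pm1}]$. We claim that $NK_0(S)=0$. By ii), we may replace $k$ by a finite separable extension. So we may assume that $G^0$ is diagonalizable and that $\Gamma=G/G^0$ is a constant group, say of order $m$. Put $B=R^{G^0}[z_1^{\pm1},\ldots,z_r^{\pm1}]$, so that $S=B^\Gamma$ and $S[t]=B[t]^\Gamma$. Choosing a basis of weight vectors in $V^*$, we see that $B$ and $B[t]$ are algebras of normal affine monoids. By iii), we have $K_0(B)=K_0(B[t])=\Z$. Theorem~\ref{thm:descent} now gives $NK_0(S)[1/m]=0$, and the claim follows from i).

By Bass's fundamental theorem, $NK_{-r}(R^G)$ is a direct summand of $NK_0(S)$. So $NK_i(R^G)$ vanishes for all $i\leq0$. We conclude by the Swan--Weibel homotopy trick. Let $h\colon R^G\to R^G[t]$ map a homogeneous polynomial $a$ to $at^{\deg a}$. For $i\leq0$, the evaluations at $t=0$ and $t=1$ induce the same map on $K_i$. Their compositions with $h$ are the augmentation $R^G\to k\subseteq R^G$ and the identity. Hence we have $K_i(R^G)=K_i(k)$.
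\end{proof}

\section{The structure theorems}

\subsection{A dg model}\label{ss:model}

Let $G\subseteq\GL_n$ be a linearly reductive subgroup scheme. For finite constant groups, the construction below is that of Sections~4.2 and 4.3 of \cite{Liu24}, which goes back to Section~4.4 of \cite{Ginzburg06}.

Let $U$ be the graded representation which has $\bigwedge^jV^*$ in degree $1-j$ for $1\leq j\leq n$. Its basis consists of the ordered wedge products $x_a$, where $a$ is a nonempty subset of $[n]=\{1,\ldots,n\}$. For disjoint subsets, define signs by $x_a\wedge x_b=\eps_{a,b}x_{a\cup b}$, and similarly for three factors. Let $T$ be the tensor algebra of $U$ with the differential
\[
d(x_c)=\sum_{a\sqcup b=c}(-1)^{\#a-1}\eps_{a,b}\,x_ax_b ,
\]
where $a$ and $b$ are nonempty. This is the cobar construction of the exterior coalgebra, so $d$ is $\GL_n$-equivariant. Since $R$ is Koszul, the natural map $T\to R$ is a quasi-isomorphism, cf.\ Section~6.2 of \cite{TV16}.

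Let $(L_i)_{i\in I}$ represent the irreducible representations of $G$, with $L_0=k$. For a representation $N$, put
\[
FN=\bigoplus_{i,j\in I}\Hom_G(L_i,L_j\ten N),\qquad l=Fk=\bigoplus_{i\in I}\End_G(L_i).
\]
Let $e_i\in l$ be the identity of $L_i$. The functor $F$ is exact. The assignment $f\ten g\mapsto(f\ten\id)\circ g$ defines a natural map
\begin{equation}\label{eq:monoidal}
FN\ten_lFN'\longrightarrow F(N\ten N').
\end{equation}
It is bijective, as one sees from the isotypic decomposition of each $L_j\ten N$. Hence $A=FT$ is a dg algebra whose underlying graded algebra is the tensor algebra of $FU$ over $l$. It is quasi-isomorphic to $\Lambda=FR$. We put $A'=A/Ae_0A$.

\subsection{The structure theorem in the $\GL_n$ case}

Let $\nu\in I$ be the vertex with $L_\nu\cong\bigwedge^nV^*$.

\begin{theorem}\label{thm:GLn}
Let $k$ be a field and $G\subseteq\GL_n$ a linearly reductive subgroup scheme.
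\begin{itemize}
\item[a)] There is a triangle functor
\[
\sg R^G\longrightarrow\cosg^sA'
\]
which is an equivalence up to direct summands and maps $(L_i\ten R)^G$ to $e_iA'$.
\item[b)] Suppose that $G^0$ is of multiplicative type, which is automatic if $G$ is finite or $k$ has positive characteristic. Then this functor is an equivalence, and both categories are idempotent complete.
\item[c)] If $G$ is finite, then there is an equivalence of exact categories
\[
\CM R^G\iso\ch^s_{A,e_0,e_\nu}
\]
which maps $(L_i\ten R)^G$ to $e_iA$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:relative}
The $\Lambda$-modules $e_i\Lambda$ are noetherian, and we have $\cd_{fg}(A)=\per A$. There is a triangle equivalence
\[
\per A/\cd_{fg,e_0}(A)\iso\cd^b(\mod R^G)
\]
which maps $e_iA$ to $(L_i\ten R)^G$. In particular, the source is idempotent complete and equals $\cc^s_{A,e_0}$.
\end{lemma}

\begin{proof}
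Let $\mod^GR$ be the category of finitely generated equivariant $R$-modules. The objects $L_i\ten R$ are projective generators of it, and the space of morphisms from $L_i\ten R$ to $L_j\ten R$ is $e_j\Lambda e_i$. So $\mod\Lambda$ is equivalent to $\mod^GR$, and multiplication by $e_0$ corresponds to taking invariants. The extension groups in $\mod^GR$ are the invariants of those in $\mod R$, so they vanish in degrees greater than $n$. It follows that $\per A=\cd_{fg}(A)\simeq\cd^b(\mod^GR)$.

The functor $(?)^G\colon\mod^GR\to\mod R^G$ is exact and has the fully faithful left adjoint $?\ten_{R^G}R$. So it identifies $\mod R^G$ with the quotient by the Serre subcategory of modules without nonzero invariants. By Theorem~3.2 of \cite{Miyachi91}, the bounded derived category of a Serre quotient is the Verdier quotient by the complexes with homology in the Serre subcategory. These complexes form $\cd_{fg,e_0}(A)$.
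\end{proof}

The next lemma adapts Theorems~6.6 and 7.1 of \cite{KY18} to infinitely many vertices. Let $\pi^*\colon\cd(A)\to\cd(A')$ be the derived induction functor and $\pi_*$ the restriction functor.

\begin{lemma}\label{lem:deleting}
The functor $\pi^*$ induces an equivalence up to direct summands
\[
\per A/\thick(e_0A)\longrightarrow\per A'
\]
and an equivalence $\cd_{fg,e_0}(A)\iso\cd_{fg}(A')$. In particular, $\cd_{fg}(A')$ is contained in $\per A'$.
\end{lemma}

\begin{proof}
Let $\cl$ be the localizing subcategory of $\cd(A)$ generated by $e_0A$, and put $J=Ae_0A$. Cutting each tensor in $e_iJ$ at its leftmost occurrence of the vertex $0$, we get an isomorphism of graded modules $e_iJ\cong P_i\ten_ke_0A$, where $P_i$ is a graded vector space in non-positive degrees. Since $A$ is non-positive, the differential maps $P_i^{-r}$ into $P_i^{>-r}\ten e_0A$. So the dg submodules $P_i^{\geq-r}\ten e_0A$ form an exhaustive filtration whose subquotients are sums of shifts of $e_0A$. Thus $e_iJ$ lies in $\cl$.

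It follows that the cone of the unit $X\to\pi_*\pi^*X$ lies in $\cl$ for $X=e_iA$, and hence for all $X$. The image of $\pi_*$ is right orthogonal to $\cl$. If $H^*(X)e_0=0$, then $X$ is also right orthogonal to $\cl$. In this case the cone lies in $\cl$ and in its orthogonal, so the unit is invertible. This applies to $X=\pi_*Y$, and as $\pi_*$ is conservative, the counit is invertible as well. Therefore $\pi_*$ identifies $\cd(A')$ with the subcategory of the $X$ with $H^*(X)e_0=0$, and $\pi^*$ is a quasi-inverse. This gives the second equivalence.

Moreover, $\pi^*$ annihilates $\cl$ and so induces an equivalence $\cd(A)/\cl\simeq\cd(A')$. Passing to compact objects by Theorem~2.1 of \cite{Neeman92}, we obtain the first statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GLn}]
a) The modules $e_iH^0(A')$ are quotients of the $e_i\Lambda$, hence noetherian. By Lemma~\ref{lem:deleting}, the category $\cosg^sA'$ is thus defined. By Lemma~\ref{lem:relative}, the category $\sg R^G$ is the quotient of $\per A$ by the thick subcategory generated by $\cd_{fg,e_0}(A)$ and $e_0A$. We form this quotient in the other order. Let $\mathcal{T}\subseteq\per A'$ be the essential image of $\per A/\thick(e_0A)$. By Lemma~\ref{lem:deleting}, it contains $\cd_{fg}(A')$, and we have
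\[
\sg R^G\simeq\mathcal{T}/\cd_{fg}(A').
\]
If a morphism of $\per A'$ has its cone in $\cd_{fg}(A')$ and one end in $\mathcal{T}$, then the other end lies in $\mathcal{T}$. So the functor $\mathcal{T}/\cd_{fg}(A')\to\cosg^sA'$ is fully faithful. Each object of $\per A'$ is a direct summand of an object of $\mathcal{T}$, which proves a).

b) By Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:criterion}, the category $\sg R^G$ is idempotent complete. An equivalence up to direct summands with idempotent complete source is an equivalence.

c) The ring $R$ is finite over $R^G$. The $R^G$-modules $(L_i\ten R)^G$, among them $R^G$, are direct summands of $L_i\ten R$ and hence Cohen--Macaulay. Local cohomology at the irrelevant ideal commutes with taking invariants, and the graded dual of the top local cohomology of $R$ is $\bigwedge^nV^*\ten R$. So $\omega=(L_\nu\ten R)^G$ is a canonical module of $R^G$.

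By Lemma~\ref{lem:relative}, the category $\ch^s_{A,e_0,e_\nu}$ corresponds to the $X\in\cd^b(\mod R^G)$ such that both $X$ and $X^\vee=\mathrm{RHom}(X,\omega)$ have homology in non-positive degrees. For such an $X$, the complex $X\cong\mathrm{RHom}(X^\vee,\omega)$ also has homology in non-negative degrees. So $X$ is a module with $\mathrm{Ext}^{>0}(X,\omega)=0$, that is, a Cohen--Macaulay module. Conversely, Cohen--Macaulay modules satisfy both conditions. The triangles between modules are the short exact sequences, so the exact structures agree.
\end{proof}

\subsection{The structure theorem in the $\SL_n$ case}

In this subsection, $k$ is algebraically closed and $G\subseteq\SL_n$ is linearly reductive. The dimension of each $L_i$ is nonzero in $k$. Indeed, the trace $\End_k(L_i)\to k$ is an equivariant surjection, so it is surjective on the invariants, which are the scalars.

Write $U=M\oplus kx_{[n]}$, where $M$ is spanned by the $x_a$ with $a\neq[n]$. Let $\tilde Q$ be the graded quiver with vertex set $I$ whose arrows from $i$ to $j$ form a homogeneous basis of $\Hom_G(L_i,L_j\ten M)$. There are finitely many arrows at each vertex. The arrows $\alpha\colon i\to j$ with a fixed target $j$ define an isomorphism $\bigoplus_\alpha L_i\to L_j\ten M$. Let $\alpha^\vee\colon L_j\ten M\to L_i$ be the components of its inverse. For $y\in M$, let $\alpha^\vee(y)\colon L_j\to L_i$ be the linear map $\alpha^\vee(?\ten y)$. Define a linear map $\Phi$ on $M^{\ten r}$ by
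\[
\Phi(y_1\cdots y_r)=\sum_{\alpha_1\cdots\alpha_r}\tr\big(\alpha_r^\vee(y_r)\cdots\alpha_1^\vee(y_1)\big)\,\alpha_1\cdots\alpha_r ,
\]
where the sum runs through the cycles of length $r$ in $\tilde Q$. Such trace formulas for potentials of skew group algebras go back to \cite{Ginzburg06, BSW10}. Put
\[
\eta_0=d(x_{[n]}),\qquad W_0=\sum_{a\sqcup b\sqcup c=[n],\ 1\in a}(-1)^{\#b-1}\eps_{a,b,c}\,x_ax_bx_c ,
\]
where $a$, $b$, and $c$ are nonempty.

\begin{definition}
The \emph{higher McKay quiver with potential} of $G$ is $(\tilde Q,\eta,W)$, where $\eta=\Phi(\eta_0)$ and $W=\Phi(W_0)$. We obtain $(\tilde Q',\eta',W')$ from it by deleting the vertex $0$ together with all arrows and cycles through it.
\end{definition}

By Proposition~\ref{prop:Ginzburg} below, these are quivers with potential. We put $\Pi=\Pi_n(\tilde Q,\eta,W)$ and $\Pi'=\Pi_n(\tilde Q',\eta',W')$.

\begin{theorem}\label{thm:SLn}
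Let $k$ be algebraically closed and $G\subseteq\SL_n$ a linearly reductive subgroup scheme such that $G^0$ is of multiplicative type.
\begin{itemize}
\item[a)] There is a triangle equivalence
\[
\sg R^G\iso\cc^s_{\Pi'}=\per\Pi'/\cd_{fg}(\Pi')
\]
which maps $(L_i\ten R)^G$ to $e_i\Pi'$.
\item[b)] Suppose that $R^G$ is Gorenstein, which is automatic if $G$ is finite. Then there is an equivalence of exact categories
\[
\CM R^G\iso\ch^s_{\Pi,e_0}
\]
which maps $R^G$ to $e_0\Pi$. In particular, $\ch^s_{\Pi,e_0}$ is a Frobenius exact category whose stable category is triangle equivalent to $\cc^s_{\Pi'}$.
\end{itemize}
\end{theorem}

If $H^0(\Pi')$ is finite-dimensional, then finitely generated homology over it is finite-dimensional, and $\cc^s_{\Pi'}$ is the usual cluster category. This is the case in part~b) of Theorem~4.10 of \cite{Liu24}. We give three examples before turning to the proof.

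\begin{example}
Let $G\cong\mu_2\times\mu_2$ be the group scheme of diagonal matrices in $\SL_3$ with square $1$. It is non-reduced in characteristic $2$. The ring $R^G\cong k[u_1,u_2,u_3,w]/(w^2-u_1u_2u_3)$ is singular along three lines. The quiver $\tilde Q'$ has three vertices and one arrow $\alpha_{ji}\colon i\to j$ of degree $0$ for all $i\neq j$, and the potential is
\[
W'=\alpha_{23}\alpha_{31}\alpha_{12}-\alpha_{32}\alpha_{21}\alpha_{13}.
\]
Theorem~\ref{thm:SLn} describes $\sg R^G$ and $\CM R^G$ by the same quiver with potential in every characteristic. It equally applies to the non-abelian group obtained by adjoining the cyclic permutation matrices, as long as the characteristic is not $3$.
\end{example}

\begin{example}\label{ex:quaternion}
Suppose that the characteristic is not $2$, and let the quaternion group act on the sum $V$ of two copies of its $2$-dimensional irreducible representation. The invariants of $\bigwedge^2V^*$ have dimension $3$. So there are three loops of degree $-1$ at each $1$-dimensional representation, and $\tilde Q$ is not the double of a quiver. The Lagrangian subbimodule used in Section~4.4 of \cite{Liu24} does not exist here, which is why we work with the general form of $\eta$.
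\end{example}

\begin{example}
Let $X$ be a Gorenstein affine toric variety without torus factors whose cone has $n$ rays. Cox's construction writes $X=\Spec R^G$, where $G\subseteq\GL_n$ is the diagonalizable group scheme dual to the class group of $X$. We have $G\subseteq\SL_n$ since the canonical class is trivial. So the singularity category of $X$ is the small cluster category of an $n$-dimensional Ginzburg dg algebra whose vertices are the nonzero divisor classes. For threefolds, Kalck--Yang \cite{KY18} give a finite model up to direct summands.
\end{example}

\begin{proposition}\label{prop:Ginzburg}
The triples $(\tilde Q,\eta,W)$ and $(\tilde Q',\eta',W')$ are quivers with potential, and there are isomorphisms of dg algebras $\Pi\cong A$ and $\Pi'\cong A'$.
\end{proposition}

\begin{proof}
We begin with two identities in $T$. We have $\eps_{b,a}=(-1)^{\#a\#b}\eps_{a,b}$ and $|x_a|=1-\#a$. It follows that $\rho\eta_0=-\eta_0$, and hence $\eta_0=(1-\rho)\xi_0$, where $\xi_0$ is the sum of those terms $\pm x_ax_b$ of $\eta_0$ for which $1\in a$. Similarly, the tensor
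\[
(\id\ten d)\eta_0=\sum_{a\sqcup b\sqcup c=[n]}(-1)^{\#b-1}\eps_{a,b,c}\,x_ax_bx_c
\]
is fixed by $\rho$ and therefore equals $\sym(W_0)$. Both $\eta_0$ and $\sym(W_0)$ are $G$-invariant because $x_{[n]}$ is.

Next, we record two properties of $\Phi$. First, it commutes with $\rho$. This follows from the cyclicity of the trace, since $\alpha^\vee(y)$ vanishes for homogeneous $y$ unless $|y|=|\alpha|$. Second, for a $G$-invariant tensor $\theta\in M^{\ten r}$, we have
\begin{equation}\label{eq:Phi}
e_i\Phi(\theta)e_i=(\dim L_i)\,\id_{L_i}\ten\theta\quad\text{in }e_iAe_i=\Hom_G(L_i,L_i\ten T).
\end{equation}
To see this, write $\theta=\sum y_1\cdots y_r$. The coefficient of a cycle $\alpha_1\cdots\alpha_r$ in $\id_{L_i}\ten\theta$ is the equivariant endomorphism $\sum\alpha_r^\vee(y_r)\cdots\alpha_1^\vee(y_1)$ of $L_i$. It is a scalar, which equals its trace divided by $\dim L_i$.

Put $t_i=(\dim L_i)\,\id_{L_i}\ten x_{[n]}$. These elements form a basis of $F(kx_{[n]})$, so the graded algebra $A$ is the path algebra of $\tilde Q$ with the loops $t_i$ added. By \eqref{eq:Phi}, we have $d(t_i)=e_i\eta e_i$. The element $\eta=(1-\rho)\Phi(\xi_0)$ lies in the image of $1-\rho$. For an arrow $\beta\colon i\to j$, equation \eqref{eq:Phi} gives
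\[
\beta^\dagger=(\dim L_j)\,(\beta^\vee\ten\id)\circ(\id_{L_j}\ten\eta_0).
\]
The $\beta^\vee$ form a basis of $\Hom_G(L_j\ten M,L_i)$, and $\eta_0$ is a non-degenerate invariant tensor in $M\ten M$. So the $\beta^\dagger$ form a basis of $\Hom_G(L_j,L_i\ten M)$, and $\eta$ is non-degenerate. Finally, the naturality of \eqref{eq:monoidal} and equation \eqref{eq:Phi} yield
\[
\sum_\beta(-1)^{|\beta|}\beta\,d(\beta^\dagger)=(\id\ten d)\eta=\Phi(\sym(W_0))=\sym(W)=\sum_\beta\beta\,\partial_\beta W .
\]
Comparing coefficients, we find $d(\beta^\dagger)=(-1)^{|\beta|}\partial_\beta W$. So the differential of $A$ is the derivation of Section~\ref{ss:QP}, which therefore squares to zero. This proves the statements about $\Pi$. Those about $\Pi'$ follow by passing to the quotient by the ideal generated by $e_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SLn}]
a) Combine Proposition~\ref{prop:Ginzburg} with parts a) and b) of Theorem~\ref{thm:GLn}. As $\cosg^s\Pi'$ is idempotent complete, it equals $\cc^s_{\Pi'}$.

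b) We have $\nu=0$. If $G$ is finite, the proof of part c) of Theorem~\ref{thm:GLn} shows that $R^G$ is its own canonical module, so it is Gorenstein. Whenever $R^G$ is Gorenstein, the second paragraph of that proof applies with $\omega=R^G$ and gives the equivalence. By Buchweitz's theorem \cite{Buchweitz21}, the category $\CM R^G$ is Frobenius with stable category $\sg R^G$. The last statement now follows from a).
\end{proof}

\subsection{The modular case}\label{ss:modular}

Let $q\geq4$ be a power of a prime $p$, and suppose that $k$ contains $\F_q$. Let the additive group $G$ of $\F_q$ act on $R=k[x_1,y_1,x_2,y_2]$ by $x_i\mapsto x_i$ and $y_i\mapsto y_i+tx_i$ for $t\in\F_q$. This makes $G$ a subgroup of $\SL_4$.

\begin{theorem}\label{thm:modular}
The ring $R^G$ is a normal hypersurface with $K_{-1}(R^G)\neq0$. Consequently, $\sg R^G$ is not idempotent complete and is not equivalent to any small cluster category.
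\end{theorem}

The mechanism is the one which produces negative $K$-groups for cones over plane curves of degree at least $4$, cf.\ \cite{Weibel01}.

\begin{proof}
The polynomials $x_1$, $x_2$, $u=x_1y_2-x_2y_1$, and $z_i=y_i^q-x_i^{q-1}y_i$ are invariant. They satisfy
\begin{equation}\label{eq:hypersurface}
u^q-(x_1x_2)^{q-1}u=x_1^qz_2-x_2^qz_1 .
\end{equation}
Let $S$ be the subalgebra they generate. The ring $R$ is finite over $S$, so $S$ has dimension $4$. Equation \eqref{eq:hypersurface} is irreducible, being linear in $z_2$ with coprime coefficients. So it presents $S$. The singular locus lies in the plane $Z$ defined by the ideal $J=(x_1,x_2,u)$, and hence $S$ is normal. The fraction field of $R$ is generated over that of $S$ by $y_1$, which has degree at most $q$. It follows that $S=R^G$.

Let $\tilde X\to X=\Spec S$ be the blow-up of $J$. Since $u^q\in(x_1,x_2)J^{q-1}$, it is covered by the two affine charts attached to $x_1$ and $x_2$. In the first one, put $x_2=ax_1$ and $u=bx_1$. Then \eqref{eq:hypersurface} becomes
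\[
z_2=b^q-(ax_1)^{q-1}b+a^qz_1 .
\]
So this chart is an affine $4$-space, and by symmetry so is the second. The complement of the first chart is a coordinate hyperplane in the second. Hence $\tilde X$ is smooth and $\Pic\tilde X$ is cyclic.

Let $Z_r\subset X$ be defined by $J^r$, and let $E_r\subset\tilde X$ be its preimage. Put $C=k[z_1,z_2]$. Taking the initial form of \eqref{eq:hypersurface} along $J$, we see that $E=E_1$ is the hypersurface $u^q=x_1^qz_2-x_2^qz_1$ of degree $q$ in $\mathbb{P}^2_C$. We have $H^0(E,\co)=C$, and
\[
H^1(E,\co(1))\cong H^2(\mathbb{P}^2_C,\co(1-q))
\]
is a free $C$-module of rank $\binom{q-2}{2}>0$. Consider the exact sequences
\[
0\longrightarrow\co_E(r)\longrightarrow\co^\times_{E_{r+1}}\longrightarrow\co^\times_{E_r}\longrightarrow1 .
\]
The global units on $E$ are constant, so $H^1(E,\co(1))$ embeds into $\Pic E_2$. Thus $\Pic E_2$ contains an infinite $\F_p$-vector space and is not cyclic. As $E$ is covered by two affine open subsets, we have $H^2(E,\co(r))=0$. So $\Pic E_r\to\Pic E_2$ is surjective for all $r\geq2$.

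By the pro-cdh descent theorem of Kerz--Strunk--Tamme (Theorem~A of \cite{KST18}), there is an exact sequence of pro-abelian groups
\[
K_0(\tilde X)\oplus\{K_0(Z_r)\}_r\longrightarrow\{K_0(E_r)\}_r\longrightarrow K_{-1}(X).
\]
Suppose that $K_{-1}(X)=0$. Then for some $r\geq2$, the image of $K_0(E_r)$ in $K_0(E_2)$ is contained in that of $K_0(\tilde X)\oplus K_0(Z_2)$. Taking determinants, we find that $\Pic\tilde X\oplus\Pic Z_2\to\Pic E_2$ is surjective. But $\Pic Z_2=\Pic C=0$, so $\Pic E_2$ is cyclic, a contradiction. Hence $K_{-1}(R^G)\neq0$, and Lemma~\ref{lem:criterion} shows that $\sg R^G$ is not idempotent complete. Small cluster categories are idempotent complete by definition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR15} C. Amiot, O. Iyama, and I. Reiten, \emph{Stable categories of Cohen--Macaulay modules and cluster categories}, Amer. J. Math. \textbf{137} (2015), 813--857.

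\bibitem{AMMN22} B. Antieau, A. Mathew, M. Morrow, and T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. \textbf{171} (2022), 3707--3806.

\bibitem{BEM25} T. Bachmann, E. Elmanto, and M. Morrow, \emph{$\mathbb{A}^1$-invariant motivic cohomology of schemes}, arXiv:2508.09915.

\bibitem{BMS19} B. Bhatt, M. Morrow, and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.

\bibitem{BSW10} R. Bocklandt, T. Schedler, and M. Wemyss, \emph{Superpotentials and higher order derivations}, J. Pure Appl. Algebra \textbf{214} (2010), 1501--1522.

\bibitem{Buchweitz21} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr., vol. 262, Amer. Math. Soc., 2021.

\bibitem{BPS26} A. Burke, M. Popa, and W. Shen, \emph{Negative $K$-theory, motivic cohomology, and Hodge theory}, arXiv:2607.12672.

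\bibitem{CHWW10} G. Corti\~nas, C. Haesemeyer, M. E. Walker, and C. Weibel, \emph{Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math. \textbf{181} (2010), 421--448.

\bibitem{EM23} E. Elmanto and M. Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

\bibitem{FW26} L. Fan and Y. Wu, \emph{Graded Higgs categories}, arXiv:2611.41480.

\bibitem{Ginzburg06} V. Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem{Gubeladze88} J. Gubeladze, \emph{The Anderson conjecture and a maximal class of monoids over which projective modules are free}, Mat. Sb. \textbf{135} (1988), 169--185.

\bibitem{HR15} J. Hall and D. Rydh, \emph{Algebraic groups and compact generation of their derived categories of representations}, Indiana Univ. Math. J. \textbf{64} (2015), 1903--1923.

\bibitem{KY18} M. Kalck and D. Yang, \emph{Relative singularity categories II: DG models}, arXiv:1803.08192.

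\bibitem{vdK86} W. van der Kallen, \emph{Descent for the $K$-theory of polynomial rings}, Math. Z. \textbf{191} (1986), 405--415.

\bibitem{Kelly14} S. Kelly, \emph{Vanishing of negative $K$-theory in positive characteristic}, Compos. Math. \textbf{150} (2014), 1425--1434.

\bibitem{KST18} M. Kerz, F. Strunk, and G. Tamme, \emph{Algebraic $K$-theory and descent for blow-ups}, Invent. Math. \textbf{211} (2018), 523--577.

\bibitem{LT19} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. \textbf{190} (2019), 877--930.

\bibitem{Liu24} J. Liu, \emph{Singularity categories via higher McKay quivers with potential}, arXiv preprint, 2024.

\bibitem{Miyachi91} J. Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra \textbf{141} (1991), 463--483.

\bibitem{Neeman92} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992), 547--566.

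\bibitem{Orlov04} D. O. Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Tr. Mat. Inst. Steklova \textbf{246} (2004), 240--262.

\bibitem{PS21} N. Pavic and E. Shinder, \emph{$K$-theory and the singularity category of quotient singularities}, Ann. K-Theory \textbf{6} (2021), 381--424.

\bibitem{RG71} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{SS26} M. Satriano and W. Shen, \emph{$K$-regularity for finite quotient singularities}, arXiv:2609.21043.

\bibitem{Serre26} \emph{Serre's positivity conjecture via normalized lengths and asymptotic complexes}, arXiv:2612.34277.

\bibitem{TV16} L. de Thanhoffer de V\"olcsey and M. Van den Bergh, \emph{Explicit models for some stable categories of maximal Cohen--Macaulay modules}, Math. Res. Lett. \textbf{23} (2016), 1507--1526.

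\bibitem{VdB15} M. Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math. (N.S.) \textbf{21} (2015), 555--603.

\bibitem{Weibel81} C. Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_*$}, Lecture Notes in Math., vol. 854, Springer, 1981, pp. 466--493.

\bibitem{Weibel01} C. Weibel, \emph{The negative $K$-theory of normal surfaces}, Duke Math. J. \textbf{108} (2001), 1--35.

\bibitem{Wu23} Y. Wu, \emph{Relative cluster categories and Higgs categories}, Adv. Math. \textbf{424} (2023), Paper No. 109040.

\end{thebibliography}

\end{document}
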